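\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local dimensions of positive loop classes]{A short proof of the interval theorem for local dimensions of measures of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider equicontractive self-similar measures of finite type with regular probabilities and support an interval. Hare, Hare and Matthews proved that the local dimensions of such a measure on a loop class of positive type form a closed interval, in which the values at periodic points are dense. We give a short, self-contained proof.

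A point with prescribed local behaviour is built by one rule: append a path of largest or smallest weight, according to the sign of the error made so far. This produces the interior values, the endpoints and all pairs of lower and upper local dimensions at once. A direct count of words reduces the problem from balls to matrix products.
\end{abstract}

\maketitle

\section{Introduction}

Under the open set condition, the local dimensions of a self-similar measure fill out a compact interval (see \cite{Fa}). Overlaps can destroy this picture. Hu and Lau \cite{HL} found that the convolution of three copies of the middle-third Cantor measure has an isolated local dimension.

That measure is of finite type in the sense of Ngai and Wang \cite{NW}, as is every Bernoulli convolution whose contraction factor is the reciprocal of a Pisot number. Feng \cite{F03,F05,F09} encoded measures of finite type by products of non-negative matrices along the paths of a finite graph. Hare, Hare and Matthews \cite{HHM} used this encoding to explain which part of the classical picture survives. They assume that the support is an interval and that the probabilities are regular. Their main theorem says that the local dimensions on any loop class of positive type form a closed interval, and that the values at positive periodic points are dense in it. It applies in particular to the essential class, which carries almost every point of the support. Versions under other hypotheses appear in \cite{HHN,HHS,Ru,HR}.

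The proof in \cite{HHM} has three stages: approximation by periodic points, passage to limits of periodic values, and interpolation between two periodic values. It uses Perron--Frobenius estimates and a rapidly growing sequence of repetition counts. The simplest later argument known to us is that of Hare and Rutar \cite[Section 2]{HR}, which adapts \cite[Lemma 2.3 and Proposition 3.2]{F09} to a more general setting than ours. There one first proves, by subadditivity, that the two extreme growth rates exist as limits. One then concatenates nearly extremal paths, with multiplicities computed from the desired value, and evaluates the resulting weighted averages.

In this paper we prove the theorem of \cite{HHM} in full (Theorem \ref{main}) without planning the concatenation in advance. At stage $n$ we look at the error made so far, and append the extremal path of length $n$ that pushes it back towards zero. The errors then satisfy
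\[
|e_n|\le \max\{|e_{n-1}|+o(n),\,O(n)\},
\]
so they are $o(n^2)$, while the path built has length of order $n^2$. Nothing else has to be estimated. We need no convergence of extreme growth rates, no multiplicities and no averages. The target is allowed to move, so the same argument prescribes the lower and upper local dimensions separately. We also replace the inductive comparison of adjacent net intervals (\cite[Lemma 2.11]{F05}, \cite[Lemma 3.5]{HHM}) by a direct count. No result from these papers is assumed.

Several ingredients are borrowed. The encoding is Feng's. Joining paths through a positive matrix, and closing them up to get periodic points, come from \cite{HHM}. Extremal paths of growing length are used in \cite{F09,HR}. Switching according to the sign of an error is the idea of Riemann's rearrangement theorem, and a related device controls Birkhoff averages in \cite{BBD}. Our treatment of the essential class is a version of the maximal overlap argument of \cite{F09,FL,Ru}.

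Section \ref{sec:term} fixes terminology, and Section \ref{sec:trans} expresses local dimensions through transition matrices. Section \ref{sec:loop} treats the essential class and periodic points. The main theorem is proved in Section \ref{sec:main}.

\section{Terminology}\label{sec:term}

\subsection{Finite type and the standard technical assumptions}

Let $S_j(x)=\varrho x+d_j$ for $j\in\mathcal A=\{0,\dots,m\}$, where $m\ge1$, $0<\varrho<1$ and $d_0<\dots<d_m$. Given probabilities $p_j>0$, let $\mu$ be the probability measure with $\mu=\sum_j p_j\,\mu\circ S_j^{-1}$. For a word $\sigma=j_1\dots j_n$ put
\[
S_\sigma=S_{j_1}\circ\dots\circ S_{j_n},\qquad p_\sigma=p_{j_1}\cdots p_{j_n},\qquad K_\sigma=S_\sigma[0,1].
\]
We call $K_\sigma$ a \emph{cylinder} of level $n$. Throughout we make the standard technical assumptions of \cite{HHM}:
\begin{enumerate}
\item The support of $\mu$ is an interval, normalized to be $[0,1]$. Thus $d_0=0$, $d_m=1-\varrho$ and $K_\sigma=\bigcup_j K_{\sigma j}$.
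\item The probabilities are \emph{regular}: $p_0=p_m=\min_j p_j$.
\item The system is of \emph{finite type}: the numbers $\varrho^{-n}|S_\sigma(0)-S_\tau(0)|$, for $n\geq 1$ and $\sigma,\tau\in\mathcal A^n$, take only finitely many values in $[0,1]$.
\end{enumerate}

\subsection{Net intervals and characteristic vectors}

The endpoints of the cylinders of level $n$ cut $[0,1]$ into closed intervals, the \emph{net intervals} of level $n$. For $n\ge1$, each is a \emph{child} of a unique net interval of level $n-1$ containing it, its \emph{parent}. A cylinder of level $n$ either contains a given net interval $\Delta$ of level $n$ or misses its interior. In the first case we call it a \emph{neighbour} of $\Delta$; words giving the same cylinder give the same neighbour. If $\widehat\Delta$ is the parent of $\Delta$, it follows that
\begin{equation}\label{parent}
\text{$K_\sigma$ is a neighbour of $\widehat\Delta$}\iff\text{some $K_{\sigma j}$ is a neighbour of $\Delta$.}
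\end{equation}

The \emph{characteristic vector} of $\Delta=[a,b]$ is the triple $(\ell,V,r)$. Here $\ell=\varrho^{-n}(b-a)\le 1$, and $V$ lists in increasing order the numbers $\varrho^{-n}(a-S_\sigma(0))$ for the neighbours $K_\sigma$ of $\Delta$. The integer $r$ is the position of $\Delta$, from the left, among the children of its parent that have the same $(\ell,V)$. Let $\Omega$ be the set of characteristic vectors and $\gamma_0=(1,(0),1)$ that of $[0,1]$. The next lemma goes back to Feng \cite{F03}.

\begin{lemma}\label{structure}
The set $\Omega$ is finite. The pair $(\ell,V)$ of a net interval determines the relative positions and the characteristic vectors of its children. Distinct children have distinct characteristic vectors.
\end{lemma}

\begin{proof}
Magnify level $n$ by $\varrho^{-n}$. Consecutive left endpoints of cylinders are then at most $1$ apart, so their gaps lie in a fixed finite set of positive numbers. Hence distances up to $2$ between left endpoints take finitely many values, and so do distances up to $1$ between arbitrary endpoints. This leaves finitely many choices for $\ell$ and $V$, and it bounds the number of children, hence $r$.

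A cylinder of level $n+1$ that meets the interior of $\Delta$ has the form $K_{\sigma j}$ with $K_\sigma$ a neighbour of $\Delta$. So the magnified picture of $\Delta$ and its neighbours determines that of the children and their neighbours. The last assertion holds by the definition of $r$.
\end{proof}

A \emph{path} is a sequence of at least two characteristic vectors, each a child of the one before. Its length $|w|$ is the number of \emph{steps}. If $w$ begins where $u$ ends, $uw$ denotes their concatenation. By Lemma \ref{structure}, infinite paths from $\gamma_0$ correspond to nested sequences $\Delta_0\supseteq\Delta_1\supseteq\cdots$ of net intervals, with $\Delta_n$ of level $n$. Such a path is a \emph{symbolic representation} $[x]$ of the point $x\in\bigcap_n\Delta_n$, and $[x|n]$ denotes its first $n$ steps. A point may have two representations; everything below applies to either one.

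\section{Transition matrices and local dimensions}\label{sec:trans}

\subsection{Local dimensions of measures of finite type}

Write $B(x,r)=[x-r,x+r]$. The \emph{lower} and \emph{upper local dimensions}, $\underline{\dim}\,\mu(x)$ and $\overline{\dim}\,\mu(x)$, are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. When they agree, their value is the \emph{local dimension} $\dim\mu(x)$. By monotonicity, both limits can be computed along the radii $c\varrho^n$, for any fixed $c>0$.

\begin{notation}
Given a representation $(\Delta_n)$ of $x$, put
\[
P_n=p_0^{-n}\sum_{\sigma\in\mathcal A^n:\ K_\sigma\supseteq\Delta_n}p_\sigma .
\]
By \eqref{parent} and the minimality of $p_0$, we have $1=P_0\le P_1\le\cdots$.
\end{notation}

\begin{lemma}\label{balls}
Let $2c$ be the least value of $\ell$. For every $n$,
\[
p_0^nP_n\le\mu(B(x,\varrho^n))\quad\text{and}\quad \mu(B(x,c\varrho^n))\le p_0^{n-1}(P_0+\dots+P_n).
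\]
\end{lemma}

\begin{proof}
We have $\mu=\sum_{\sigma\in\mathcal A^n}p_\sigma\,\mu\circ S_\sigma^{-1}$, and $\mu\circ S_\sigma^{-1}$ is a probability measure on $K_\sigma$. The first inequality holds because $B(x,\varrho^n)$ contains every neighbour of $\Delta_n$.

A cylinder of level $n$ disjoint from $\Delta_n$ is separated from it by a net interval of that level, so it misses $B(x,c\varrho^n)$. It therefore suffices to bound the sum of $p_\sigma$ over the $\sigma\in\mathcal A^n$ for which $K_\sigma$ meets $\Delta_n$. Sort these words by the largest $k$ such that the prefix $\tau$ of length $k$ satisfies $K_\tau\supseteq\Delta_k$. Those with $k=n$ contribute $p_0^nP_n$.

Let $k<n$, and let $j$ be the letter after $\tau$. Then $K_{\tau j}$ misses the interior of $\Delta_{k+1}$, so it meets $\Delta_{k+1}$ only at one of its own endpoints. Since $K_\sigma$ must contain that endpoint, the remaining letters are all $0$ or all $m$, according to which endpoint it is. Thus $\tau j$ determines $\sigma$, and $p_\sigma=p_\tau p_jp_0^{n-k-1}$. Summing over $\tau$ and $j$ gives at most $p_0^{n-1}P_k$.
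\end{proof}

\subsection{Transition matrices}

The \emph{transition matrix} of a step from $\widehat\Delta$ to $\Delta$ has rows indexed by the neighbours of $\widehat\Delta$ and columns by those of $\Delta$. Its $(K_\sigma,K)$ entry is $p_j/p_0$ if $K=K_{\sigma j}$, and $0$ if there is no such $j$. By Lemma \ref{structure} it depends only on the two characteristic vectors. For a path $w$, let $T(w)$ be the product of the matrices of its steps. If $w$ leads from a net interval to a descendant, then \eqref{parent} and induction give
\begin{equation}\label{entry}
T(w)_{K_\sigma,K}=p_0^{-|w|}\sum_{\omega\in\mathcal A^{|w|}:\ K_{\sigma\omega}=K}p_\omega .
\end{equation}
Also by \eqref{parent}, $T(w)$ has no zero row or column, and its non-zero entries are at least $1$. We call $w$ \emph{positive} if all entries of $T(w)$ are positive. Any path containing a positive path is then positive.

\begin{notation}
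Let $\|A\|$ be the sum of the entries of a non-negative matrix $A$, and put
\[
\phi(w)=\frac{\log\bigl(p_0^{|w|}\|T(w)\|\bigr)}{\log\varrho}.
\]
\end{notation}

\begin{corollary}\label{locdim}
The numbers $\underline{\dim}\,\mu(x)$ and $\overline{\dim}\,\mu(x)$ are the lower and upper limits of $\phi([x|n])/n$.
\end{corollary}

\begin{proof}
By \eqref{entry}, $\|T([x|n])\|=P_n$. Now apply Lemma \ref{balls}, noting that $P_0+\dots+P_n\le(n+1)P_n$.
\end{proof}

\begin{lemma}\label{phi}
With implied constants depending only on $\mu$:
\begin{enumerate}
\item $\phi(w)=O(|w|)$, and $\phi(uw)=\phi(u)+O(|w|)=\phi(w)+O(|u|)$;
\item if $\eta$ is positive, then $\phi(u\eta w)=\phi(u)+\phi(w)+O(|\eta|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For transition matrices $A$ and $B$, the norm $\|AB\|$ is the sum over $k$ of the $k$th column sum of $A$ times the $k$th row sum of $B$. All these sums are at least $1$, so
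\[
1\le\max\{\|A\|,\|B\|\}\le\|AB\|\le\|A\|\,\|B\|.
\]
There are finitely many steps, so (1) follows. If $B$ is positive, its entries are at least $1$, and hence $\|A\|\,\|C\|\le\|ABC\|\le\|A\|\,\|B\|\,\|C\|$. This gives (2).
\end{proof}

\section{Loop classes and periodic points}\label{sec:loop}

\subsection{Essential and loop classes}

\begin{definition}
A non-empty set $\Omega'\subseteq\Omega$ is a \emph{loop class} if each of its members can be joined to each by a path in $\Omega'$. It is of \emph{positive type} if it contains a positive path, and \emph{essential} if it contains all children of its members. A point is \emph{in} $\Omega'$ if it has a representation that eventually stays in $\Omega'$.
\end{definition}

The following facts (\cite[Lemma 6.4]{F09}, \cite[Propositions 4.5 and 4.12]{HHM}) are needed only to apply the main theorem to the essential class.

\begin{proposition}\label{essential}
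There is exactly one essential class, and it is of positive type. The points not in it lie in a closed set of Lebesgue measure zero.
\end{proposition}

\begin{proof}
Among the net intervals with the most neighbours, choose $\Delta^*$ with the least $\ell$, say of level $N$. For $\tau\in\mathcal A^k$, the interval $S_\tau(\Delta^*)$ contains a net interval of level $N+k$, which has the $S_\tau$-images of the neighbours of $\Delta^*$ as neighbours. By the choice of $\Delta^*$, that net interval has no other neighbours and is all of $S_\tau(\Delta^*)$. In particular, it has the same $(\ell,V)$ as $\Delta^*$.

Let $K_\sigma$ be a neighbour of a net interval $\Delta$, and let $\Delta'$ be a descendant of $\Delta$. Extend $\sigma$ to a word $\tau$ with $K_\tau\subseteq\Delta'$. All neighbours of $S_\tau(\Delta^*)\subseteq\Delta'$ have the form $K_{\sigma\omega}$. So, by \eqref{entry}, row $K_\sigma$ of the matrix from $\Delta$ to $S_\tau(\Delta^*)$ is positive. It stays positive as we descend further, since no column is zero. Treating the rows in turn, we obtain a positive path starting from $\Delta$.

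A minimal non-empty subset of $\Omega$ closed under taking children is an essential class. By the last paragraph, every essential class is of positive type and contains a vector with the $(\ell,V)$ of $\Delta^*$. It therefore contains the vectors of the children of $\Delta^*$. Essential classes that meet are equal, so there is only one.

The same paragraph shows that every net interval has an essential descendant. As $\Omega$ is finite, there is a $t$ such that one can always be found $t$ levels down. It occupies a proportion at least $c\varrho^t$ of its ancestor. The non-essential net intervals of level $kt$ therefore have total length at most $(1-c\varrho^t)^k$, and their union is a closed set containing all non-essential points.
\end{proof}

\subsection{Periodic points and their local dimensions}

\begin{definition}
A \emph{cycle} is a path that ends where it begins. A point $x$ is \emph{periodic}, with period the cycle $\theta$, if $[x]=u\theta\theta\cdots$ for some path $u$. It is a \emph{positive periodic point in} $\Omega'$ if $\theta$ can be taken positive and in $\Omega'$.
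\end{definition}

\begin{proposition}\label{periodic}
If $x$ has period $\theta$, and $sp$ denotes the spectral radius, then
\[
\dim\mu(x)=\lim_{k\to\infty}\frac{\phi(\theta^k)}{k|\theta|}=\frac{\log p_0}{\log\varrho}+\frac{\log sp(T(\theta))}{|\theta|\log\varrho}.
\]
\end{proposition}

\begin{proof}
The path $[x|n]$ is some $\theta^k$ with boundedly many steps added at its ends. Apply Lemma \ref{phi}(1), Corollary \ref{locdim} and the formula $sp(A)=\lim\|A^k\|^{1/k}$.
\end{proof}

\section{Local dimensions of positive loop classes}\label{sec:main}

Let $\Omega'$ be a loop class of positive type. For each ordered pair of its members, fix a positive path in $\Omega'$ from the first to the second, and call it a \emph{connector}. One exists because we can travel through the given positive path. If $u$ ends in $\Omega'$ and $w$ begins in $\Omega'$, let $u*w$ be the path obtained by inserting the appropriate connector between them. There are finitely many connectors, so Lemma \ref{phi}(2) gives
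\begin{equation}\label{glue}
\phi(u*w)=\phi(u)+\phi(w)+O(1),\qquad |u*w|=|u|+|w|+O(1).
\end{equation}
From now on, implied constants may depend on the connectors.

Let $D$ be the set of local dimensions at the positive periodic points in $\Omega'$. It is bounded, by Lemma \ref{phi}(1), and the next proof shows that it is not empty. Put $\alpha=\inf D$ and $\beta=\sup D$.

\subsection{Density of the periodic values}

\begin{theorem}\label{dense}
If $x$ is in $\Omega'$, then $\underline{\dim}\,\mu(x)$ and $\overline{\dim}\,\mu(x)$ lie in the closure of $D$.
\end{theorem}

\begin{proof}
Close up any path $w$ in $\Omega'$ with a connector $\eta$. The cycle $\theta=w\eta$ is positive and can be reached from $\gamma_0$, so it is a period of a positive periodic point $y$ in $\Omega'$. Since $\theta^k=(w*\dots*w)\eta$, we have $\phi(\theta^k)=k\phi(w)+O(k)$. By Proposition \ref{periodic},
\[
\dim\mu(y)=\frac{\phi(w)+O(1)}{|w|+|\eta|}=\frac{\phi(w)}{|w|}+O\Bigl(\frac1{|w|}\Bigr).
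\]
Take for $w$ the path $[x|n]$ with a fixed initial segment removed. By Lemma \ref{phi}(1), the distance from $\phi([x|n])/n$ to $D$ tends to $0$. Now use Corollary \ref{locdim}.
\end{proof}

\subsection{The local dimensions fill an interval}

\begin{theorem}\label{steer}
Let $g$ be a real sequence with $\alpha\le g(k+1)-g(k)\le\beta$ for all $k\ge0$. Then some point $x$ in $\Omega'$ satisfies $\phi([x|k])=g(k)+o(k)$.
\end{theorem}

\begin{proof}
Among the paths of length $n$ in $\Omega'$, let $w_n^-$ minimize $\phi$ and let $w_n^+$ maximize it. For each $s\in D$, following the corresponding period for $n$ steps gives such a path with $\phi=sn+o(n)$. Hence
\begin{equation}\label{extreme}
\limsup_n\frac{\phi(w_n^-)}{n}\le\alpha,\qquad \liminf_n\frac{\phi(w_n^+)}{n}\ge\beta .
\end{equation}

Start with any path $u_0$ from $\gamma_0$ to $\Omega'$. Writing $e_n=\phi(u_n)-g(|u_n|)$ for the error, define
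\[
u_n=\begin{cases}u_{n-1}*w_n^-&\text{if }e_{n-1}\ge0,\\[2pt] u_{n-1}*w_n^+&\text{if }e_{n-1}<0.\end{cases}
\]
These paths are initial segments of a representation of a point $x$ in $\Omega'$.

By \eqref{glue}, at stage $n$ the value of $\phi$ changes by $\phi(w_n^{\mp})+O(1)$, while that of $g$ changes by an amount between $\alpha n-O(1)$ and $\beta n+O(1)$. By \eqref{extreme} and Lemma \ref{phi}(1), there are thus $C>0$ and $0\le\delta_n=o(n)$ such that
\begin{align*}
-Cn\le e_n-e_{n-1}&\le\delta_n&&\text{if }e_{n-1}\ge0,\\
-\delta_n\le e_n-e_{n-1}&\le Cn&&\text{if }e_{n-1}<0.
\end{align*}
In both cases $|e_n|\le\max\{|e_{n-1}|+\delta_n,\,Cn\}$, and induction gives
\[
|e_n|\le|e_0|+Cn+\delta_1+\dots+\delta_n=o(n^2).
\]
Finally, if $|u_n|\le k<|u_{n+1}|$, then $k\ge n^2/2$ and $k-|u_n|=O(n)$. By Lemma \ref{phi}(1), $\phi([x|k])-g(k)=e_n+O(n)=o(k)$.
\end{proof}

The main theorem follows.

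\begin{theorem}\label{main}
Let $\mu$ satisfy the standard technical assumptions and let $\Omega'$ be a loop class of positive type.
\begin{enumerate}
\item Whenever $\alpha\le a\le b\le\beta$, there is a point $x$ in $\Omega'$ with $\underline{\dim}\,\mu(x)=a$ and $\overline{\dim}\,\mu(x)=b$.
\item The sets of local dimensions, of lower local dimensions and of upper local dimensions at the points in $\Omega'$ are all equal to $[\alpha,\beta]$.
\item The local dimensions at the positive periodic points in $\Omega'$ are dense in $[\alpha,\beta]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g(0)=g(1)=0$. For $j!\le k<(j+1)!$, let $g(k+1)-g(k)$ be $a$ if $j$ is odd and $b$ if $j$ is even, with the single exception that we reset $g(0)=-a$ so that the first increment is also $a$. Then $g(k)/k$ has lower limit $a$ and upper limit $b$. So (1) follows from Theorem \ref{steer} and Corollary \ref{locdim}.

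By the case $a=b$, each of the three sets in (2) contains $[\alpha,\beta]$. By Theorem \ref{dense}, each is contained in $\overline D\subseteq[\alpha,\beta]$. This proves (2) and (3).
\end{proof}

Theorem \ref{main} contains Theorems 5.1, 5.5 and 5.7 of \cite{HHM}. For the second of these, note that the lower and upper limits of a sequence in $D$ are permitted values of $a$ and $b$.

\begin{corollary}
The local dimensions at the essential points form a closed interval, in which the values at positive periodic essential points are dense. If every maximal loop class is of positive type, then the set of all local dimensions of $\mu$ is a finite union of closed intervals.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{essential}. For the second, note that every infinite path eventually stays in one of the finitely many maximal loop classes.
\end{proof}

\begin{remark}
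For $\alpha<s<\beta$ the same rule gives more. Take $g(k)=sk$ and use the two paths $w_q^{\pm}$ at every stage, with $q$ fixed and large. By \eqref{extreme}, each stage now moves the error in the intended direction, so $|e_n|\le\max\{|e_{n-1}|,Cq\}$ and $\phi([x|k])=sk+O(1)$. Thus $P_k$ is comparable to $(\varrho^s/p_0)^k$. Since $\|T(w)\|\ge1$ for all $w$, we have $s<\beta\le\log p_0/\log\varrho$, that is, $\varrho^s/p_0>1$. The sum in Lemma \ref{balls} is therefore comparable to its last term, and $\mu(B(x,r))/r^s$ is bounded away from $0$ and $\infty$ for $0<r\le1$.
\end{remark}

\end{document}
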